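# A short proof of the Ol'shanskii–Sapir theorem on non-homeomorphic asymptotic cones

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ol'shanskii and Sapir proved that two conditions on the Dehn function force a finitely presented group to have both a simply connected and a non-simply connected asymptotic cone. Their proof rests on Papasoglu's theorem on cutting a planar diagram into boundedly many discs. We give a short, self-contained proof that replaces this theorem by a ball-packing argument.

## 1. Introduction

Let $G$ be a group with a fixed finite presentation. The *area* of a word representing $1$ is the least number of conjugates of relators and their inverses whose product is freely equal to it. The *Dehn function* $f(x)$ is the largest area of such a word of length at most $x$. Consider the following conditions, where $c,c'$ are positive constants.

**(P1)** There are sequences of positive numbers $d_i\to\infty$ and $\lambda_i\to\infty$ such that $f(n)\le cn^2$ for every integer $n\in\bigcup_i[d_i/\lambda_i,\ \lambda_id_i]$.

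**(P2)** There is an increasing sequence $n_i\to\infty$ such that $f(n_i)/n_i^2\to\infty$, but $f(n)\le cn_i^2$ for every $i$ and every integer $n\le c'n_i$.

**Theorem** (Ol'shanskii–Sapir [OS, Theorem 1.1]). *Let $\omega$ be any non-principal ultrafilter.*

*(a) If (P1) holds, then $\operatorname{Con}^\omega(G,(d_i))$ is simply connected.*

*(b) If (P2) holds, then $\operatorname{Con}^\omega(G,(n_i))$ is not simply connected.*

*Thus a finitely presented group satisfying both conditions has two asymptotic cones, one simply connected and the other not.*

Ol'shanskii [O, Theorem 1.1] constructed a finitely presented group satisfying (P1) and (P2). As in [OS], combining his construction with the Theorem gives a finitely presented group with two non-homeomorphic cones. The construction plays no part in the proof of the Theorem.

### Previous proofs

The difficulty lies in (a). Papasoglu [P], following Gromov [G, §5.F], proved that all cones of a group with quadratic Dehn function are simply connected. His main step cuts a planar diagram of large perimeter $n$ and area at most $Mn^2$ into at most $k(M)$ subdiagrams of perimeter at most $n/2$. Ol'shanskii and Sapir obtain (a) by observing that the proofs of this result and of two further propositions in [P] apply under (P1). For the details of (b) they refer to [G], [P] and [D].

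Conner and Kent [CK] develop the same loop-division method, again relying on [P]. Lytchak, Wenger and Young [LWY] strengthen Papasoglu's theorem by a different method, based on existence and regularity of area-minimizing Sobolev discs. Ikonen and Wenger [IW] develop the Sobolev approach to ultralimits further. The simplest previous proof of the Theorem that I know is that of [OS], together with the arguments it imports.

### What is new

The new step is Lemma 1. We do not bound the number of *pieces* of a filling. We bound only the number of *distinct points* it uses, which is all that passing to the cone requires. That bound follows by collapsing the thin parts of a diagram and taking a maximal separated set in the rest. There are no cutting curves to choose and no regions to count. Planarity is not used, so singular diagrams need no special treatment.

Two ingredients of Lemma 1 have precedents. Its parity argument is a case of the connectedness of cutsets (see Timár [T]). Benjamini and Georgakopoulos [BG] use connected level sets to find balls of quadratic size. The remaining steps are direct versions of known arguments: Lemmas 2 and 3 adapt the limit-and-subdivide scheme of [G, P], and Section 5 is Gromov's argument (see also [D]). All are proved in full here.

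Besides elementary homotopy theory, we use only van Kampen's lemma and the fact that asymptotic cones of groups are complete and geodesic.

## 2. Conventions

**Cones.** Give $G$ its word metric. A point $[x^i]$ of $\operatorname{Con}^\omega(G,(d_i))$ is represented by a sequence $x^i\in G$ with $\operatorname{dist}(1,x^i)=O(d_i)$. The distance is
$$\operatorname{dist}([x^i],[y^i])=\lim\nolimits_\omega \operatorname{dist}(x^i,y^i)/d_i,$$
and sequences at distance $0$ are identified. The cone is a complete geodesic space [DK]. "Almost all $i$" refers to $\omega$.

**Diagrams.** Let the integer $L\ge1$ bound the lengths of the relators. We use van Kampen's lemma [B] in the following form. A closed edge path of length at most $x$ in the Cayley graph, where $x\ge1$, is the image of the boundary path of a finite simply connected 2-complex $\Delta$, under a graph map from the 1-skeleton of $\Delta$ to the Cayley graph. The complex has at most $f(x)$ faces, each with at most $L$ sides. Every vertex lies on a face or on the boundary path, so there are at most $x+Lf(x)$ vertices.

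**Fillings.** For a finite metric space $Z$, the *Rips complex* $R_s(Z)$ is the simplicial complex whose simplices are the nonempty subsets of $Z$ of diameter at most $s$.

An *$n$-gon* in a metric space $X$ is a cyclic sequence of $n$ points, called its *corners*. Repetitions are allowed. It has *sides at most $s$* if consecutive corners are at distance at most $s$. An *$(s,k)$-filling* of such a polygon is a set $Z\subseteq X$, consisting of the corners and at most $k$ further points, such that the edge loop through the successive corners is null-homotopic in $R_s(Z)$.

We use two immediate facts.

**(F1)** Suppose a map from $Z$ to a metric space sends pairs at distance at most $s$ to pairs at distance at most $s'$. Then it induces a simplicial map of Rips complexes. So the image of an $(s,k)$-filling $Z$ is an $(s',k)$-filling of the image polygon.

**(F2)** An $(s,k)$-filling of an $n$-gon may be assumed to have diameter at most $(n+k)s$. Indeed, we can keep only the component of $R_s(Z)$ that contains the polygon.

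## 3. Filling with few points

**Lemma 1.** *Let $\Delta$ be a finite simply connected combinatorial 2-complex whose faces have at most three sides. Give its vertex set $V$ the edge-path metric, and let $r\ge1$ be an integer. Then every polygon in $V$ with sides at most $r$ has a $(9r,\ |V|/r^2)$-filling.*

*Proof.* Join consecutive corners by shortest paths, and let $B$ be the set of vertices on these paths. We identify a set of vertices with the subgraph it induces. Thus $B$ is connected.

Define the *height* of a vertex by $h(v)=\operatorname{dist}(v,B)$. For an integer $t\ge1$, call a component $U$ of $\{h\ge t\}$ a *branch* of level $t$. Its *base* is $U\cap\{h=t\}$. Every edge leaving $U$ goes from the base to a vertex of height $t-1$.

**Step 1: the base of a branch is connected.**

Let $U$ have level $t$, and let $P$ be a component of its base. Mark the edges that join $P$ to vertices of height $t-1$. If a face has a marked side, then each of its vertices is equal or adjacent to both ends of that side. Each therefore lies in $P$ or has height $t-1$. Hence the boundary of every face traverses marked edges an even number of times. Since $\Delta$ is simply connected, the same holds for every closed edge path.

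Suppose the base has a vertex $u\notin P$. Walk from a vertex of $P$ to $u$ inside $U$, and descend to $B$ along a shortest path. Then move within $B$ and climb back along a shortest path from $B$ to the starting vertex. Only the last edge of this closed path is marked, a contradiction.

**Step 2: collapse the thin branches.**

Call a branch *thin* if its base has fewer than $r$ vertices. Let $W$ be the set of vertices that lie in no thin branch. Then $B\subseteq W$.

Two branches that meet or are joined by an edge are nested, because their union is connected. So the maximal thin branches partition $V\setminus W$, and every edge leaving one of them ends in $W$.

Define $q\colon V\to W$ as follows. It fixes $W$, and it sends each maximal thin branch to the outer endpoint of one chosen edge leaving that branch. By Step 1, any two vertices adjacent to the base of a thin branch are at distance at most $1+(r-2)+1=r$. Therefore
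$$\operatorname{dist}(q(u),q(v))\le r\qquad\text{for every edge }uv. \tag{1}$$

**Step 3: cover $W$ by few balls.**

Let $v\in W$ have height at least $r$. Let $v=v_0,v_1,\dots,v_{r-1}$ be the first $r$ vertices on a shortest path from $v$ to $B$. Each $v_j$ lies in the base of a branch that contains $v$ and so is not thin. This base is connected and has at least $r$ vertices, so at least $r$ of its vertices lie within distance $r-1$ of $v_j$. These $r$ bases have different heights. Hence the open ball of radius $2r$ about $v$ contains at least $r^2$ vertices.

Choose a maximal subset $S$ of $W\cap\{h\ge r\}$ whose points are at mutual distance at least $4r$. The open $2r$-balls about these points are disjoint, so
$$|S|\le |V|/r^2 .$$
Let $Z$ consist of $S$ and the corners. Every vertex of $W$ is within $4r$ of $Z$. For vertices of height at least $r$ this follows from maximality, and the others are within $2r$ of a corner.

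**Step 4: project to $Z$.**

For $v\in V$, let $p(v)$ be a point of $Z$ nearest to $q(v)$. The map $p$ fixes the corners. By (1), it sends adjacent vertices to points at distance at most $4r+r+4r=9r$. It thus sends the vertices of each cell into a simplex, and so extends to a continuous map $\Delta\to R_{9r}(Z)$ that is linear on edges.

The paths joining consecutive corners form a null-homotopic loop in $\Delta$, so the image of this loop is null-homotopic too. The vertices of any one of these paths are fixed by $q$ and lie within $r$ of each other. Hence that path maps into a single simplex of $R_{9r}(Z)$, where it can be straightened with its endpoints fixed. Straightening all the paths gives the polygon. ∎

## 4. Proof of (a)

Assume (P1), and let $Y=\operatorname{Con}^\omega(G,(d_i))$.

**Lemma 2.** *For every $\delta>0$, every $n$-gon in $Y$ with sides at most $\delta$ has an $(18L\delta,k)$-filling, where $k=\lceil n+cLn^2\rceil$.*

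*Proof.* Let the corners be $x_a=[x_a^i]$ for $1\le a\le n$, and put $r_i=\lceil2\delta d_i\rceil$. For almost all $i$, the polygon $(x_1^i,\dots,x_n^i)$ has sides at most $r_i$, and $nr_i\in[d_i/\lambda_i,\lambda_id_i]$.

For such $i$, join consecutive corners by geodesics in the Cayley graph. The resulting loop has a van Kampen diagram with at most
$$nr_i+Lf(nr_i)\le nr_i+cLn^2r_i^2\le kr_i^2$$
vertices. Cut its faces by diagonals into faces with at most three sides. The map from its vertex set to $G$ is then $L$-Lipschitz. By Lemma 1 and (F1), the polygon $(x_1^i,\dots,x_n^i)$ has a $(9Lr_i,k)$-filling $Z_i\subseteq G$. By (F2) we may assume $\operatorname{diam}Z_i=O(d_i)$.

Write $Z_i=\{x_1^i,\dots,x_{n+k}^i\}$, repeating points if necessary. For the remaining indices $i$, put $x_a^i=1$ when $a>n$. Then $x_a=[x_a^i]\in Y$ is defined for all $a\le n+k$.

There are only finitely many pairs $(a,b)$, and $9Lr_i/d_i\to18L\delta$. So for almost all $i$, both of the following hold for every pair:

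- if $x_a\ne x_b$, then $x_a^i\ne x_b^i$;
- if $\operatorname{dist}(x_a,x_b)>18L\delta$, then $\operatorname{dist}(x_a^i,x_b^i)>9Lr_i$.

Fix one such $i$ for which $Z_i$ is defined. By the first property, $x_a^i\mapsto x_a$ is a well-defined map $Z_i\to Y$. By the second property and (F1), its image is the required filling. ∎

Take $m=36L$, $n=3m$ and $\delta=\ell/m$ in Lemma 2. Since $k$ does not depend on $\delta$, the next lemma completes the proof of (a).

**Lemma 3.** *Let $Y$ be a complete geodesic space. Suppose there are integers $m\ge2$ and $k\ge0$ such that, for every $\ell>0$, every $3m$-gon in $Y$ with sides at most $\ell/m$ has an $(\ell/2,k)$-filling. Then $Y$ is simply connected.*

*Proof.* Let $\Sigma$ be the simplicial complex, with the weak topology, whose simplices are all subsets of $Y$ with one, two or three points. The diameter of a simplex means the diameter of its vertex set in $Y$. For $z\in\Sigma$, let $\sigma(z)\subseteq Y$ be the vertex set of the smallest simplex containing $z$. Put $\ell(z)=\operatorname{diam}\sigma(z)$, and choose any point $\pi(z)\in\sigma(z)$.

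**Subdivision.** Define a continuous map $\varphi\colon\Sigma\to\Sigma$ as follows. It fixes the vertices. It sends each edge $xy$ to the edge path through $m+1$ equally spaced points on a chosen geodesic from $x$ to $y$.

The boundary of a triangle of diameter $\ell$ then goes to a $3m$-gon with sides at most $\ell/m$. By the hypothesis and (F2), this polygon has an $(\ell/2,k)$-filling $Z$ of diameter at most $K\ell$, where $K=3m+k$. Extend $\varphi$ over the triangle by a null-homotopy in the 2-skeleton of $R_{\ell/2}(Z)$, which is a subcomplex of $\Sigma$. By construction, every $z\in\Sigma$ satisfies
$$\ell(\varphi z)\le\tfrac12\ell(z),\qquad \operatorname{dist}(\pi\varphi z,\pi z)\le K\ell(z).$$

**The limit.** Since $Y$ is complete, $\Phi(z)=\lim_{j\to\infty}\pi\varphi^jz$ exists, and
$$\operatorname{dist}(\Phi z,\ \pi\varphi^jz)\le 2K\,2^{-j}\ell(z)\qquad(j\ge0). \tag{2}$$

We check that $\Phi\colon\Sigma\to Y$ is continuous on each closed simplex $\tau$. Fix $z\in\tau$ and $j\ge0$. Barycentric coordinates are continuous, so $\sigma(\varphi^jz')\supseteq\sigma(\varphi^jz)$ for all $z'\in\tau$ near $z$. For such $z'$, both $\pi\varphi^jz$ and $\pi\varphi^jz'$ lie in $\sigma(\varphi^jz')$, which has diameter at most $2^{-j}\operatorname{diam}\tau$. By (2),
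$$\operatorname{dist}(\Phi z,\Phi z')\le(4K+1)2^{-j}\operatorname{diam}\tau .$$
As $j$ is arbitrary, $\Phi$ is continuous.

**Filling a loop.** Let $D$ be the open unit disc, and let $\gamma\colon\partial D\to Y$ be any continuous loop. Triangulate $D$ so that the diameters of the triangles tend to $0$ near $\partial D$. For example, transport the equilateral triangulation of the plane by $x\mapsto x/(1+|x|)$. Send each vertex $v$ to $\gamma(v^*)$, where $v^*$ is a point of $\partial D$ nearest to $v$. This defines a simplicial map $g\colon D\to\Sigma$, and $\Phi g$ is continuous on $D$.

Let $z\in D$ tend to $\zeta\in\partial D$. The vertices of the triangles containing $z$ also tend to $\zeta$, so all points of $\sigma(gz)$ tend to $\gamma(\zeta)$. Thus $\pi gz\to\gamma(\zeta)$ and $\ell(gz)\to0$. By (2) with $j=0$, we get $\Phi gz\to\gamma(\zeta)$. Hence $\Phi g$ extends $\gamma$ continuously over the disc. Since $Y$ is also path connected, it is simply connected. ∎

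## 5. Proof of (b)

Assume (P2), and suppose that $Y'=\operatorname{Con}^\omega(G,(n_i))$ is simply connected. Choose words $w_i$ representing $1$, of length $|w_i|\le n_i$ and area $f(n_i)$.

Let $Q$ be a square of perimeter $1$, with boundary parametrized by arc length $t\in[0,1]$ starting at a corner. Let $\gamma_i(t)\in G$ be represented by the prefix of $w_i$ of length $\lfloor t|w_i|\rfloor$. Then
$$\operatorname{dist}(\gamma_i(s),\gamma_i(t))\le n_i|s-t|+1 .$$
So $\gamma(t)=[\gamma_i(t)]$ is a continuous loop in $Y'$, and it extends to a continuous map $H\colon Q\to Y'$.

Divide $Q$ into an $N\times N$ grid. By uniform continuity, we can fix $N>1/c'$ so large that $H$ sends adjacent grid vertices to points at distance less than $c'/4$. For each grid vertex $v$, write $H(v)=[v^i]$, choosing $v^i=\gamma_i(v)$ when $v\in\partial Q$.

Label each interior grid edge $uv$ by a geodesic word from $u^i$ to $v^i$. Label each boundary edge by the corresponding subword of $w_i$, which has length at most $n_i/(4N)+1$. For almost all $i$, all these finitely many labels have length at most $c'n_i/4$. The word around each small square then represents $1$ and has length at most $c'n_i$. By (P2), its area is at most $cn_i^2$.

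The boundary word $w_i$ is freely equal to a product of conjugates of these $N^2$ words. Hence
$$f(n_i)\le N^2c\,n_i^2$$
for infinitely many $i$. This contradicts $f(n_i)/n_i^2\to\infty$, and completes the proof of the Theorem. ∎
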